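\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{amsfonts}

\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{Liv\v{s}ic theorem for compact symmetric spaces: smooth coboundaries, polynomial form of the geodesic flow, type $C$ obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Liv\v{s}ic problem asks whether a smooth function with zero integrals over all closed orbits of a flow is the derivative of a smooth function along the flow. It is solved here for the geodesic flow on the unit tangent bundle of every compact Riemannian symmetric space. In rank at least two the answer is positive if and only if no indivisible restricted root is a character of the maximal flat torus. This includes all spaces of adjoint type and all simply connected spaces without a factor of type $C_r$. In all remaining cases a smooth function with zero integrals is constructed which is not even a continuous coboundary.

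The difficulty lies at the singular directions, where the invariant tori of the flow degenerate. Near such a direction the equation splits into a non-trapping transport equation and the same problem for a space of smaller rank. At the zero section, invariant polynomials are taken as variables, and the generator of the flow becomes a matrix with polynomial entries. As a consequence, whenever the criterion holds, a smooth time change which preserves all periods is smoothly conjugate to the geodesic flow.
\end{abstract}


\maketitle

The geodesic flow of a compact connected Riemannian symmetric space $M=G/K$ (see e.g.\ \cite{Hel}) describes a free particle on $M$. Here $G$ is a compact connected Lie group with an involution $\si$, and $K$ is an open subgroup of the fixed group $G^\si$. We write $\fg=\fk\oplus\fp$ for the eigenspace decomposition. The metric comes from an inner product on $\fg$ invariant under $G$ and $\si$. A function on $TM=G\times_K\fp$ is a function $u(g,p)$ with $u(gk,k^{-1}p)=u(g,p)$. The flow and its generator are
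\begin{equation}
\label{flow}
 \varphi_t(g,p)=(ge^{tp},p)\ ,\qquad Xu=\frac{d}{dt}\Big|_{t=0}u\circ\varphi_t\ .
\end{equation}
We study the cohomological equation
\begin{equation}
\label{coh}
 Xu\ =\ h
\end{equation}
on $TM$ and on the unit tangent bundle $SM$. It can be solved only if $h$ has zero mean on every periodic orbit; on $TM$, the points of the zero section count as periodic orbits. Such an $h$ is called a {\it zero-energy} function. The smooth ones form closed subspaces $\cZ(TM)\subset C^\infty(TM)$ and $\cZ(SM)\subset C^\infty(SM)$.

For transitive Anosov flows this necessary condition is sufficient. This is the theorem of Liv\v{s}ic \cite{Liv}, with smooth solutions supplied by \cite{GK,LMM}. The flow (\ref{flow}) is of the opposite, integrable kind, and two limiting cases are elementary. On a flat torus, (\ref{coh}) is solved by dividing Fourier coefficients by linear forms. In rank one all unit speed geodesics have a common period $T$, and $u=T^{-1}\int_0^Tt\,h\circ\varphi_t\,dt$ is a solution on $SM$.

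For the other symmetric spaces, the earlier work known to us concerns functions $h$ which are polynomial in $p$, that is, symmetric tensors. Functions on $M$ are treated in \cite{KTV}. Tensors of degree two are treated on projective spaces in \cite{Mic,Tsu}, and on quadrics and Grassmannians in \cite{GG}. Tensors of all degrees are treated on $\R P^n$, $\C P^n$ and tori in \cite{BE,EG,Ilm}. We know of no result for general smooth $h$ on a non-flat space of rank at least two.

Let $\fa\subset\fp$ be a maximal abelian subspace, $r=\dim\fa$ the rank, and
\[
 \Ga=\{Y\in\fa:\ e^Y\in K\}\ ,\qquad \La=\{\mu\in\fa^*:\ \mu(\Ga)\subset2\pi\Z\}\ .
\]
Thus $\fa/\Ga$ is a maximal flat torus of $M$, and $\La$ is its lattice of characters. A {\it root} is a non-zero $\al\in\fa^*$ such that $i\al$ is a weight of $\fa$ in $\fg_\C$. It is {\it indivisible} if $\al/2$ is not a root. Since $e^{2Y}=1$ for $Y\in\Ga$, we always have $2\al\in\La$. The answer depends on the condition
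\begin{equation}
\label{N}
 \al\notin\La\quad\mbox{for every indivisible root }\al\ .
\end{equation}

\medskip
\noindent
{\bf Theorem.} {\it For a compact connected Riemannian symmetric space $M$ the following are equivalent.

(i) Condition (\ref{N}) holds.

(ii) Every $h\in\cZ(TM)$ equals $Xu$ for some $u\in C^\infty(TM)$.

\noindent
If $r\ge2$, they are also equivalent to each of the following.

(iii) Every $h\in\cZ(SM)$ equals $Xu$ for some $u\in C^\infty(SM)$.

(iv) For every $h\in\cZ(SM)$ there is a continuous $u$ on $SM$ with $u\circ\varphi_t-u=\int_0^th\circ\varphi_s\,ds$.}
\medskip

Condition (\ref{N}) is easy to test. It holds for tori, which have no roots. It holds for spaces of adjoint type ($G$ semisimple without centre, $K=G^\si$), where $\La$ is generated by the doubled roots. In rank one it fails exactly for the spheres $S^n$, $n\ge2$.

If $M$ is simply connected, then $\Ga$ is generated by the vectors $\pi\beta^\vee$, where $\beta^\vee$ runs over the coroots \cite[Ch.~VII]{Hel}. Then $\al\in\La$ means that all $\al(\beta^\vee)$ are even. For indivisible $\al$ this happens exactly for the long roots of a component of type $C_k$, $k\ge1$. So (iii) holds, for instance, on $SU(n)$ and $SU(n)/SO(n)$ with $n\ge3$, and on the exceptional groups. It fails on $Sp(n)$ with $n\ge2$, on complex quadrics of dimension at least two, and on $S^2\times S^1$.

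We first rewrite the zero-energy condition. Every vector of $\fp$ is $K$-conjugate to some $H\in\fa$. For $Y\in\Ga$ the element $e^Y\in K$ fixes $H$, so there is a Fourier expansion
\begin{equation}
\label{Fourier}
 h(ge^Y,H)\ =\ \sum_{\mu\in\La}h_\mu(g,H)\,e^{i\mu(Y)}\ ,\qquad Y,H\in\fa\ .
\end{equation}
The orbit of $(ge^Y,H)$ is periodic exactly when $H\in\R\Ga$. The mean of $h$ on it is the part of the sum (\ref{Fourier}) with $\mu(H)=0$. Vectors of $\R\Ga$ are dense in $\ker\mu$ for every $\mu\in\La$. Hence $h\in\cZ(TM)$ if and only if
\begin{equation}
\label{ZE}
 h_\mu(g,H)=0\quad\mbox{whenever}\quad\mu(H)=0\ .
\end{equation}
A $K$-invariant function of $p$ is constant along the flow. Multiplication by it therefore commutes with $X$ and preserves (\ref{ZE}).

We use one fact from functional analysis, due to Grothendieck.

\medskip
\noindent
(G) {\it Let $E_1\to E_2$ be a continuous linear surjection of Fr\'echet spaces. Then every smooth $E_2$-valued function on an open subset of $\R^k$, and every $E_2$-valued Schwartz function on $\R$, lifts to an $E_1$-valued function of the same class.}
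\medskip

\noindent
Indeed, these function spaces are completed tensor products with a nuclear Fr\'echet space, and such products preserve surjections \cite[Chs.~43, 44, 50, 51]{Tre}.

The implication (i)$\Rightarrow$(ii) is proved by induction on $r$. For $r=0$ the space $M$ is a point and $\cZ(TM)=0$. From now until the end of the induction, $M$ satisfies (\ref{N}), and the implication is assumed for all smaller ranks.

We introduce variables adapted to a vector $a\in\fa$. Its centralizer $G_a$ is connected and $\si$-stable. Put $K_a=K\cap G_a$ and $\fp_a=\fp\cap\fg_a$. Then
\[
 \fp_a=\fz\oplus\fp'\ ,\qquad
 \fz=\{H\in\fa:\ \al(H)=0\ \mbox{for all roots with}\ \al(a)=0\}\ ,
\]
where $\fp'$ is the orthogonal complement of $\fz$. Note that $a\in\fz$. The subspace $\fz$ is rational, and $Z=\exp\fz$ is a central torus of $G_a$. The quotient
\begin{equation}
\label{Ma}
 M_a\ =\ G_a/K_aZ
\end{equation}
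is a compact symmetric space of rank $r-\dim\fz$, with tangent space $\fp'$. Its roots are the roots vanishing at $a$. For $Y\in\fa$ we have $e^Y\in K_aZ$ exactly when $Y\in\Ga+\fz$. So its character lattice is $\{\mu\in\La:\mu|_\fz=0\}$, and $M_a$ inherits (\ref{N}).

The normal space at $a$ to the orbit $Ka$ is $\fp_a$. By the slice theorem, for a small ball $U\subset\fp_a$ centred at $a$, the set $O=KU$ is open in $\fp$ and $G\times_KO=G\times_{K_a}U$. Functions on this part of $TM$ are $K_a$-invariant functions of
\[
 (g,\,z+q)\ ,\qquad g\in G,\quad z\in\fz,\quad q\in\fp',\quad z+q\in U\ ,
\]
and the flow is still given by (\ref{flow}).

\medskip
\noindent
{\it Observation I:} Suppose that $\fz\neq0$, and that $h\in\cZ(TM)$ vanishes for $p$ outside a compact subset of $O$. Then $h=Xu$ for a smooth $u$ with the same support property.

\medskip
\noindent
{\it Proof.} It suffices to solve the equation on $G\times_{K_a}U$. We can then multiply $u$ by a $K$-invariant cutoff in $O$ which equals $1$ on the support of $h$.

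Extend $h$ by zero from $G\times U$ to $G\times\fp_a$; property (\ref{ZE}) is preserved. The right action of $Z$ commutes with $K_a$ and with the flow. Decompose
\[
 h=\sum_\nu h^\nu\ ,\qquad h^\nu(ge^Y,p)=e^{i\langle\nu,Y\rangle}h^\nu(g,p)\quad(Y\in\fz)\ ,
\]
where $\nu$ runs over a lattice in $\fz$. The component $h^\nu$ collects the terms of (\ref{Fourier}) with $\mu|_\fz=\langle\nu,\cdot\rangle$. On such components
\begin{equation}
\label{split}
 X\ =\ i\langle\nu,z\rangle+X'\ ,
\end{equation}
where $X'$ generates the flow $\psi_t(g,q)=(ge^{tq},q)$.

Consider first $\nu=0$. Let $b\mapsto s(b)$ be a local section of $G\to G/G_a$. For fixed $(b,z)$, the function
\[
 (g,q)\ \mapsto\ h^0(s(b)g,\,z+q)\ ,\qquad g\in G_a\ ,
\]
is a function on $TM_a$, and $X'$ generates the geodesic flow of $M_a$. If $\mu|_\fz=0$, then $\mu(z+H')=\mu(H')$ for $H'\in\fa\cap\fp'$. So this function satisfies (\ref{ZE}) on $M_a$. By induction and (G), it equals $X'$ applied to a function depending smoothly on $(b,z)$. The flow preserves the point $b\in G/G_a$. A partition of unity on $G/G_a$ therefore gives a smooth $u^0$ with $Xu^0=h^0$.

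Now let $\nu\ne0$. Write $y=(g,q)$ and take the Fourier transform in $z$,
\[
 \hat h^\nu(\xi,y)\ =\ \int_\fz h^\nu(g,z+q)\,e^{-i\langle\xi,z\rangle}\,dz\ .
\]
These functions vanish for $q$ outside a fixed bounded set. For every $N$ and every derivative $D$ in $y$,
\begin{equation}
\label{decay}
 |D\hat h^\nu(\xi,y)|\ \le\ C_{D,N}\,(1+|\nu|+|\xi|)^{-N}\ .
\end{equation}
The operator (\ref{split}) becomes $X'-\langle\nu,\nabla_\xi\rangle$. This generates the flow $(\xi,y)\mapsto(\xi-t\nu,\psi_ty)$, all of whose orbits escape to infinity. We claim that
\begin{equation}
\label{total}
 \int_{-\infty}^{\infty}\hat h^\nu(\xi-t\nu,\psi_ty)\,dt\ =\ 0\ .
\end{equation}
By $K_a$-invariance we may take $q=H'\in\fa\cap\fp'$. By (\ref{Fourier}), the integrand equals
\[
 \sum_{\mu|_\fz=\langle\nu,\cdot\rangle}\ \int_\fz h_\mu(g,z+H')\,e^{-i\langle\xi,z\rangle}\,e^{it\mu(z+H')}\,dz\ .
\]
The series converges in $L^1(dt)$, since $h_\mu$ decreases rapidly in $\mu$ together with its $z$-derivatives. The affine function $z\mapsto\mu(z+H')$ is non-constant. By (\ref{ZE}) it divides $h_\mu(g,z+H')$, with a smooth compactly supported quotient. So each term is the $t$-derivative of a Schwartz function of $t$, and (\ref{total}) follows.

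In view of (\ref{total}), the function
\begin{equation}
\label{uhat}
 \hat u^\nu(\xi,y)\ =\ \int_{-\infty}^0\hat h^\nu(\xi-t\nu,\psi_ty)\,dt\ =\ -\int_0^\infty\hat h^\nu(\xi-t\nu,\psi_ty)\,dt
\end{equation}
has two expressions, and it solves $(X'-\langle\nu,\nabla_\xi\rangle)\hat u^\nu=\hat h^\nu$. To estimate it at a given $\xi$, use the half-line on which $t\langle\xi,\nu\rangle\le0$. There
\[
 |\xi-t\nu|^2\ \ge\ |\xi|^2+t^2|\nu|^2\ ,
\]
and $|\nu|$ is bounded below by a positive constant. The $k$-th derivatives of $e^{tq}$ in $q$ are $O((1+|t|)^k)$, by Duhamel's formula in a faithful unitary representation of $G$. Hence the derivatives of $\psi_t$ grow polynomially in $t$, and $\hat u^\nu$ also satisfies (\ref{decay}).

It follows that
\[
 u\ =\ u^0+(2\pi)^{-\dim\fz}\sum_{\nu\ne0}\int_\fz\hat u^\nu(\xi,y)\,e^{i\langle\xi,z\rangle}\,d\xi
\]
is smooth. It is $K_a$-invariant, and its $\nu$-th term transforms under $Z$ in the same way as $h^\nu$. By (\ref{split}), $Xu=h$. \hfill$\square$
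\medskip

Observation I applies at every $a\ne0$. A locally finite $K$-invariant partition of unity on $\fp$ gives
\begin{equation}
\label{away}
 h\in\cZ(TM)\ \mbox{vanishes near the zero section}\quad\Longrightarrow\quad h\in XC^\infty(TM)\ .
\end{equation}
Any $h\in\cZ(SM)$ extends to such a function, namely $\chi(|p|)\,h(g,p/|p|)$ with a bump function $\chi$ equal to $1$ at $1$. Thus
\begin{equation}
\label{onto}
 X:\ C^\infty(SM)\to\cZ(SM)\quad\mbox{is surjective}.
\end{equation}
If $M$ has a local flat factor, then $\fz\ne0$ also for $a=0$, and (ii) is proved. Otherwise the zero section remains to be treated. It cannot be omitted even if one wants only (iii), since the zero section of $TM_a$ is where the singular directions of $SM$ lie. In this remaining case we make the action of $G$ effective, and then $G$ is semisimple.

We now put $X$ in polynomial form. Let $V$ be an irreducible complex $G$-module, and let $E$ be the space of $K$-equivariant polynomial maps $\phi:\fp\to V$. Every $G$-finite function on $TM$ which is polynomial in $p$ is a sum of functions $\ell(g\phi(p))$ with $\ell\in V^*$, for various $V$. On these functions $X$ acts by
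\begin{equation}
\label{Xpoly}
 (X\phi)(p)\ =\ p\cdot\phi(p)\ .
\end{equation}
Let $K_\fa$ and $L$ be the centralizers of $\fa$ in $K$ and in $G$. Then $L=K_\fa\exp\fa$. We need the following results of Kostant and Rallis \cite{KR}.

\medskip
\noindent
(KR1) The algebra $S=\C[\fp]^K$ restricts isomorphically to the Weyl group invariants on $\fa$. It is a polynomial algebra on homogeneous generators $P_1,\dots,P_r$, and $E$ is a graded free $S$-module of finite rank. The fibres of $P=(P_1,\dots,P_r):\fp_\C\to\C^r$ are reduced. If $H\in\fa_\C$ is regular, meaning that no root vanishes at it, then the fibre through $H$ is the orbit $K_\C H$, and the gradients $\nabla P_j(H)$ form a basis of $\fa_\C$.

\medskip
\noindent
(KR2) Let $G$ have trivial centre and $K=G^\si$. Then $K$ is generated by its identity component and by $F=\{f\in\exp\fa:f^2=1\}$. The fibre $P^{-1}(0)$ contains a dense orbit $K_\C e$, and the $\nabla P_j(e)$ form a basis of the centralizer of $e$ in $\fp_\C$. One can choose $e$ in a $\si$-stable subalgebra $\mathfrak s\cong sl(2,\C)$ with the following property. It contains $w\in\fa_\C$ such that ${\rm ad}\,w=2$ on every simple root space, and it contains a sum $e'$ of non-zero vectors, one from each simple root space.
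\medskip

We also use the following theorem \cite{McG}.

\medskip
\noindent
(M) If $e$ is an even nilpotent element and $L_\C$ is the centralizer of the neutral element of an $sl(2)$-triple through $e$, then $\C[G_\C e]\cong\C[G_\C/L_\C]$ as $G$-modules. Equivalently, $\dim V^{G_\C^e}=\dim V^{L_\C}$ for all $V$.
\medskip

The operator (\ref{Xpoly}) is $S$-linear. In a basis of $E$ it is a finite matrix whose entries are polynomials in $P_1,\dots,P_r$. The same holds for the operators
\[
 (X_j\phi)(p)\ =\ \nabla P_j(p)\cdot\phi(p)\ ,\qquad j=1,\dots,r\ .
\]
Write $E(c)$ for the fibre of $E$ at $c\in\C^r$. By (KR1), for regular $H$ evaluation at $H$ identifies $E(P(H))$ with $V^{K_\fa}$. The weights of $\fa$ on this space have the form $i\mu$ with $\mu\in\La$, and the zero weight space is $V^L$.

Call $H\in\fa_\C$ {\it generic} if no root and none of these non-zero $\mu$ vanishes at it. At a generic point, both the kernel of $X$ and the joint kernel of the $X_j$ on the fibre equal $V^L$. Hence $\ker X=\bigcap_j\ker X_j$ in $E$, and this module has rank $\dim V^L$. It describes the Killing tensors of $M$, for which see \cite{MNN}. The next argument is modelled on Kostant's study of centralizers of regular elements \cite{Kos}.

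\medskip
\noindent
{\it Observation II:} The module $\ker X$ is a direct summand of $E$. If $r=1$ and $M$ is of adjoint type, then $E/XE$ is free.

\medskip
\noindent
{\it Proof.} Suppose first that $G$ has trivial centre and $K=G^\si$. We show that $\Xi=(X_1,\dots,X_r):E\to E^r$ has constant rank on $\C^r$. The set where the rank drops is closed and invariant under weighted dilations. So it suffices to show that the kernel of $\Xi$ on $E(0)$ has dimension at most $\dim V^L$.

The fibre $P^{-1}(0)$ is reduced and has the dense orbit $K_\C e$. Hence evaluation at $e$ embeds $E(0)$ in $V^{K_\C^e}$. By (KR2), the kernel of $\Xi$ goes to vectors which are also killed by the centralizer of $e$ in $\fp_\C$. These vectors are therefore killed by the whole Lie algebra of $G^e_\C$.

We check that they are fixed by the group $G^e_\C$. This group is the product of a connected unipotent group and the centralizer $C$ of $\mathfrak s$. The group $C$ is $\si$-stable and centralizes the regular element $w$, so $C\subset L_\C$. Write $c\in C$ as $c=mf$ with $m\in(K_\fa)_\C$ and $f\in\exp\fa_\C$. Then $f^2=\si(c)^{-1}c$ lies in $C$ and so fixes $e'$. Thus $f^2$ acts trivially on every simple root space, and hence on $\fg_\C$. The centre is trivial, so $f^2=1$ and $\si(c)=c$. This proves $C\subset K_\C^e$.

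The kernel of $\Xi$ on $E(0)$ thus embeds in $V^{G^e_\C}$. The neutral element of a triple through $e$ in $\mathfrak s$ is conjugate to $w$. So $e$ is even, and (M) gives $\dim V^{G_\C^e}=\dim V^L$. Hence $\Xi$ has constant rank. Its kernel is then a direct summand, and its cokernel is a graded projective, hence free, module. For $r=1$ we can take $P_1=|p|^2/2$, and then $\Xi=X$.

For general $G$ and $K$ only the first assertion has to be proved. If $V^L=0$, then $\ker X=0$. If $V^L\neq0$, the centre of $G$ acts trivially on $V$, because it lies in $L$. So we may replace $G$ by its adjoint group and $K$ by its image.

The group $F$ of (KR2) normalizes $K$. It acts on $E$ by $(f\phi)(p)=f\phi(f^{-1}p)$, commuting with $S$ and $X$. The direct summand $E^F$ is the module attached to $G^\si$. If $X\phi=0$, then $\phi|_\fa$ takes values in $V^L$. So $f\phi=\phi$ on $\fa$, and hence on $\fp=K\fa$. Thus $\ker X\subset E^F$, and the first case applies. \hfill$\square$

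\medskip
\noindent
{\it Observation III:} Let $h\in\cZ(TM)$ be a homogeneous polynomial of degree $m$ in $p$. If $m=0$, then $h=0$. If $m\ge1$, then $h=Xu$ with $u$ smooth and homogeneous polynomial of degree $m-1$ in $p$.

\medskip
\noindent
{\it Proof.} The case $m=0$ holds because $h$ vanishes on the zero section. For $m\ge1$, the operator $X$ from symmetric $(m-1)$-tensors to symmetric $m$-tensors is the symmetrized covariant derivative. Its symbol is injective, so its range in $C^\infty$ is closed. The zero-energy tensors form a closed $G$-invariant subspace, in which the $G$-finite ones are dense. It therefore suffices to take $\phi\in E$ such that the components of $g\phi(p)$ satisfy (\ref{ZE}), and to prove that $\phi\in XE$.

By (\ref{ZE}) with $\mu=0$, the vector $\phi(H)$ has no zero weight component. So $\phi$ lies in the image of $X$ on every generic fibre.

If $r=1$, then by (\ref{N}) $M$ is a projective space other than a sphere, and we may present it as a space of adjoint type. The class of $\phi$ in the free module $E/XE$ vanishes generically. Hence it is zero.

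Let $r\ge2$. By Observation II, $E=\ker X\oplus E'$ with $E'$ free; let $\phi_1,\dots,\phi_k$ be a basis of $E'$. At every generic $H\in\fa_\C$, the fibre of $\ker X$ is the full kernel $V^L$. So the vectors $(X\phi_i)(H)$ are linearly independent there, and
\begin{equation}
\label{rational}
 \phi\ =\ \sum_if_i\,X\phi_i
\end{equation}
with unique elements $f_i$ of the fraction field of $S$. Regard the $f_i$ as rational functions on $\fa_\C$. They are regular at all generic points, so their denominators are products of {\it real} linear forms.

To remove the denominators we use the smooth solution already found. Let $\chi(|p|)$ vanish near $p=0$ and equal $1$ on the shell $1<|p|<2$. By (\ref{away}), there is a smooth $V$-valued $u$ with $Xu=\chi\,g\phi(p)$. The average
\[
 \Psi(p)\ =\ \int_Gg^{-1}u(g,p)\,dg
\]
is smooth and $K$-equivariant, and $p\cdot\Psi(p)=\chi\,\phi(p)$. By the theorem of Schwarz and Malgrange \cite{Sch,Poe}, a smooth equivariant map between representations of a compact group is a finite combination of polynomial equivariant maps with smooth invariant coefficients. Expanding $\Psi$ in this way and applying $X$, we get $\phi=\sum_is_i\,X\phi_i$ on the shell, with smooth $s_i$. Comparison with (\ref{rational}) gives $f_i=s_i$ at the generic real points of the shell.

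Suppose that a real linear form divides the denominator of $f_i$ in lowest terms. Since $r\ge2$, its kernel meets the shell in a non-empty relatively open set. That set contains a point where the numerator is non-zero. Then $f_i$ is unbounded near this point, contradicting $f_i=s_i$. So every $f_i$ is a Weyl-invariant polynomial, $f_i\in S$, and $\phi=X\sum_if_i\phi_i$. \hfill$\square$
\medskip

We can now finish the induction. We first solve formally and then remove a flat remainder, as is usual in the theory of smooth normal forms (cf.\ \cite{GS}).

Let $h\in\cZ(TM)$, with Taylor series $\sum_mh^{(m)}$ in $p$ along the zero section. Condition (\ref{ZE}) is a vanishing condition on linear subspaces, so each $h^{(m)}$ satisfies it. By Observation III, $h^{(0)}=0$ and $h^{(m)}=Xu^{(m-1)}$ for $m\ge1$. Borel's lemma gives a smooth function with Taylor series $\sum_mu^{(m)}$. Subtracting its derivative along the flow, we may assume that $h$ is flat on the zero section. By (\ref{away}) we may also assume that $h=0$ for $|p|\ge1$.

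For $v\in SM$ put
\[
 \tilde h(s)(v)\ =\ s\,h(v/s)\quad(s>0)\ ,\qquad\tilde h(s)=0\quad(s\le0)\ .
\]
Since $h$ is flat, $\tilde h$ is a Schwartz function of $s$ with values in $\cZ(SM)$. By (\ref{onto}) and (G), $\tilde h=X\tilde u$ for a Schwartz function $\tilde u$ with values in $C^\infty(SM)$. For $v\in SM$ and $\rho>0$ define $u(\rho v)=\tilde u(1/\rho)(v)$. This function extends smoothly by zero to the zero section, and
\[
 (Xu)(\rho v)\ =\ \rho\,\tilde h(1/\rho)(v)\ =\ h(\rho v)\ .
\]
This proves (i)$\Rightarrow$(ii). The extension used for (\ref{onto}) gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is clear.

It remains to treat the spaces for which (\ref{N}) fails. On the sphere $S^n\subset\R^{n+1}$, $n\ge2$, consider the form
\[
 \omega\ =\ x_1x_2\,dx_3\ .
\]
The antipodal map changes its sign and shifts every great circle by half a period. So $\omega$, viewed as a function on $TS^n$, is a zero-energy function. On the other hand, $d\omega\ne0$.

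\medskip
\noindent
{\it Observation IV:} No continuous function $u$ defined near the zero section of $TS^n$ satisfies $u\circ\varphi_t-u=\int_0^t\omega\circ\varphi_s\,ds$ for all $t$. If $r\ge2$ and (\ref{N}) fails for $M$, then (iv) fails.

\medskip
\noindent
{\it Proof.} Let $\gamma:[0,1]\to S^n$ be a geodesic. Traversing it with velocity $\varepsilon\dot\gamma$ gives
\[
 u(\gamma(1),\varepsilon\dot\gamma(1))-u(\gamma(0),\varepsilon\dot\gamma(0))\ =\ \int_\gamma\omega\ .
\]
Letting $\varepsilon\to0$, we see that $\omega$ has zero integral around every geodesic triangle. This contradicts $d\omega\neq0$.

Now let $r\ge2$, and let $\al\in\La$ be an indivisible root. Choose a unit vector $a\in\ker\al$ at which only the roots proportional to $\al$ vanish. The space $M_a$ of (\ref{Ma}) has rank one and violates (\ref{N}). So it is a sphere of dimension at least two. In the variables of Observation I put
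\[
 h(s(b)g,\,z+q)\ =\ \beta(b)\,\chi(z+q)\,\omega(g,q)\ ,\qquad g\in G_a\ .
\]
Here $\beta$ is a bump function in the domain of the section $s$, and $\chi$ is a $K_a$-invariant bump function in $U$ which equals $1$ near $a$. Extended by zero, $h$ is a smooth function on $TM$. The factors $\beta$ and $\chi$ are constant along the flow, and a periodic orbit projects to a periodic orbit in $TM_a$. Hence $h|_{SM}\in\cZ(SM)$.

Suppose that $u$ is as in (iv). On $G\times_{K_a}U$ we may average $u$ over $Z$, since $Z$ preserves $SM$, the flow and $h$. Fix $b$ with $\beta(b)=1$, and restrict $u$ to the flow-invariant set where $z=\sqrt{1-|q|^2}\,a$ and $q$ is small. This gives a continuous solution for $\omega$ near the zero section of $TM_a$, which is impossible. \hfill$\square$
\medskip

Observation IV gives (ii)$\Rightarrow$(i) for $r=1$ and (iv)$\Rightarrow$(i) for $r\ge2$. The Theorem is proved.

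Two consequences of (iii) are worth recording; in both, $M$ satisfies (\ref{N}). First, let $\tau>0$ be a smooth function on $SM$ such that the flow of $\tau^{-1}X$ has the same period as $\varphi_t$ on each closed orbit. Then $\tau-1\in\cZ(SM)$, so $\tau=1+Xu$ with $u$ smooth. The map $\Phi(v)=\varphi_{u(v)}(v)$ satisfies
\[
 \Phi(\varphi_tv)\ =\ \varphi_{t'}(\Phi(v))\ ,\qquad t'=\int_0^t\tau(\varphi_sv)\,ds\ .
\]
It is bijective on every orbit and has Jacobian $\tau>0$. So it is a diffeomorphism, and it conjugates the flow of $\tau^{-1}X$ to the geodesic flow.

Second, let $\lambda$ be the canonical contact form on $SM$. Consider a deformation $(1+th+O(t^2))\lambda$, for instance one coming from a family of Finsler metrics. Suppose that the action of every closed geodesic is unchanged to first order in $t$. Then $h=Xu$. The contact vector field $Y$ with $\lambda(Y)=u$ satisfies ${\cal L}_Y\lambda=h\lambda$, so the deformation is trivial to first order.

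To summarize, the smooth Liv\v{s}ic problem is decided for the geodesic flows of all compact symmetric spaces. The resonances of the integrable flow produce no obstruction beyond the integrals over closed geodesics, with one exception. It occurs when a round sphere appears as the transverse space (\ref{Ma}) of a singular direction, and then even continuous solutions can fail to exist.

The proof gives no explicit bound on the loss of derivatives, because it uses Borel's lemma and (G). The versions of the Theorem in finite smoothness and in the real analytic class are not addressed here.

\end{document}
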